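# The chiral Potts model at complex rapidities: completeness of Bethe equations and simplicity of the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrable chiral Potts model with any number $p\ge2$ of states, on any smooth rapidity curve. The $2N$ vertical rapidities are complex and obey one explicit non-resonance condition, which holds for every homogeneous chain and every self-adjoint chain. We prove: i) The transfer matrix eigenvalues correspond bijectively, with multiplicities, to the solutions of Bethe ansatz type equations on a hyperelliptic curve. ii) Each eigenvalue has a single eigenvector, and the commuting transfer matrices generate a maximal commutative algebra of dimension $p^N$. iii) For every self-adjoint chain the equations have exactly $p^N$ distinct solutions. Grosjean and Niccoli obtained, for odd $p$, simplicity at almost all parameters and completeness on a special family of self-adjoint chains.

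## 1 Introduction

The integrable chiral Potts (chP) model [2, 3] solves the star-triangle relation with rapidities on an algebraic curve. Bazhanov and Stroganov [4] recognized its transfer matrix as a Baxter $Q$-operator for the $\tau_2$-model. Baxter, Bazhanov and Perk [5] then derived a closed system of functional relations for the two models, later extended to inhomogeneous chains [7]. These relations are the standard means of computing eigenvalues [6, 9], but they are derived as necessary conditions. The completeness problem asks whether every solution is an eigenvalue, and how many states belong to it.

For the $\tau_2$-model, separation of variables was developed in [8], and Grosjean and Niccoli [1] used it to characterize the generic spectrum by a determinant equation. An inhomogeneous $T$-$Q$ relation was proposed and tested numerically in [10]. For a special $\tau_2$-model, the periodic Baxter–Fendley chain, the spectrum with multiplicities was determined in [11]. At the superintegrable point [15], completeness was formulated as a conjecture in [16].

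### 1.1 Motivations

The closest earlier results on the chP transfer matrix are those of [1]. They assume that $p$ is odd and that the two rapidities of each site coincide. Simplicity is obtained for almost all such chains [1, Proposition 3], which decides nothing about a prescribed chain such as the homogeneous one. Completeness is obtained for polynomial Bethe equations on a family of self-adjoint chains with $N+1$ or $N+2$ real parameters [1, Theorem 6].

Theorem 1 below removes these restrictions. We place the Bethe roots on the hyperelliptic quotient of the rapidity curve and prove completeness and simplicity for all $p$ and all non-resonant complex rapidities. The homogeneous model is covered at every rapidity, superintegrable or not. The non-resonance condition cannot simply be dropped (Remark 1).

The difficulty is that $\tau_2$ can be degenerate on the chP curves, so that its spectrum does not determine that of the chP model. Following the strategy of Mukhin, Tarasov and Varchenko for the XXX chain [12], we identify the space of states with the coordinate ring of the Bethe equations. This requires a smooth family of solutions. We produce one by adding sites that can be summed out exactly, and then letting their rapidities move. This step is modelled on the attachment of rational curves to remove obstructions in algebraic geometry [13, 14].

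### 1.2 Organization of the paper

Section 2 defines the models and the Bethe equations. Section 3 treats the $\tau_2$-spectrum on the chP curves. Section 4 constructs the smooth families, and section 5 states and proves the main theorem. Appendix A derives the Baxter equation, and appendix B contains a local computation with its matrix.

## 2 The chiral Potts and $\tau_2$ models

### 2.1 Definitions and first properties

Fix $p,N\ge2$, a primitive $p$-th root of unity $\omega$, and complex moduli with $k^2+k'^2=1$ and $kk'\ne0$. Put $m=N(p-1)$. A rapidity is a point $r=(x_r,y_r,\mu_r)\in\mathbb C^2\times\mathbb C^\times$ with
$$kx_r^p=1-k'/\lambda_r,\qquad ky_r^p=1-k'\lambda_r,\qquad \lambda_r=\mu_r^p .$$
We set $t_r=x_ry_r$ and $\hat r=(y_r,\omega x_r,1/\mu_r)$. For the horizontal rapidity $q$ we omit the index and write $s=t^p$. The Boltzmann weights, which are $p$-periodic in $n$, are
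$$W_{rq}(n)=\Big(\frac{\mu_r}{\mu}\Big)^n\prod_{j=1}^n\frac{y-\omega^jx_r}{y_r-\omega^jx},\qquad 
\overline W_{rq}(n)=(\mu_r\mu)^n\prod_{j=1}^n\frac{\omega x_r-\omega^jx}{y-\omega^jy_r}. \tag{2.1}$$

A *chain* is a list of vertical rapidities $r_n,r'_n$, $1\le n\le N$, with coordinates $x_n,x_n'$, and so on. Chains and moduli form a connected complex manifold $\mathcal P$. *Generic* means outside a proper algebraic subset of $\mathcal P$.

The chP transfer matrix acts on the space $V$ of functions on $\mathbb Z_p^N$, with periodic boundary conditions, and has entries
$$T_q(\sigma,\sigma')=\prod_{n=1}^NW_{r_nq}(\sigma_n-\sigma'_n)\,\overline W_{r'_nq}(\sigma_n-\sigma'_{n+1}).$$
The powers of $\mu$ cancel. Thus $T_q$ is a rational function on the smooth curve
$$\mathcal C:\quad x^p+y^p=k(1+x^py^p)\quad\text{in }\mathbb P^1\times\mathbb P^1 .$$

Let $Z_n$ multiply by $\omega^{\sigma_n}$, and let $X_n$ replace the argument $\sigma_n$ by $\sigma_n-1$. The $\tau_2$-transfer matrix is $\tau_2(t)=\operatorname{tr}L_1(t)\cdots L_N(t)$, where
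$$L_n(t)=\binom{y_n}{Z_n}\big(y'_n,\ -tZ_n^{-1}\big)-\mu_n\mu'_n\binom{t}{x_nZ_n}\big(1,\ -\omega x'_nZ_n^{-1}\big)X_n. \tag{2.2}$$
We take one fact about these models from the literature: the operators $\tau_2(t)$ commute with each other [4, 8].

Both transfer matrices commute with $\Theta=\prod X_n$. Its eigenspaces $V_\theta$, $\theta^p=1$, have dimension $p^{N-1}$. On $V_\theta$ the coefficients of $t^0$ and $t^N$ in $\tau_2(t)$ are
$$\prod y_ny'_n+\theta\prod\omega\mu_n\mu'_nx_nx'_n\qquad\text{and}\qquad(-1)^N\Big(1+\theta\prod\mu_n\mu'_n\Big). \tag{2.3}$$
A polynomial $\tau$ of degree at most $N$ with these two coefficients is called *admissible*.

Define $q^+=(x,\omega y)$, $q^-=(\omega^{-1}x,y)$, $\gamma q=(\omega^{-1}x,\omega y)$, and
$$\Delta_+=\prod_n\frac{(t_n-t)(y-y'_n)}{y-x_n},\qquad \Delta_-=\prod_n\frac{(\omega t'_n-t)(y_n-x)}{\omega x'_n-x},$$
$$\rho=\prod_n\mu_n\mu'_n\frac{(y-x_n)(\omega x'_n-x)}{(y_n-x)(y-y'_n)}.$$
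We also need the following divisor on $\mathcal C$, of degree $pm$:
$$E=\sum_n\sum_{1\le j<i\le p}\big[(\omega^{-j}y_n,\omega^ix_n)+(\omega^{1-i}x'_n,\omega^jy'_n)\big].$$

**Lemma 1.** *The entries of $T_q$ have poles bounded by $E$, and*
$$T_{\gamma q}=\rho(q)\,\Theta T_q,\qquad \tau_2(t)T_q=\Delta_+(q)T_{q^+}+\Delta_-(q)T_{q^-}. \tag{2.4}$$

These relations are known [4, 5, 7]. Appendix A checks them in our conventions.

**Definition.** A chain is *non-resonant* if any two of its vertical rapidities $r,\tilde r$ satisfy
$$\lambda_r\lambda_{\tilde r}=1\ \Longrightarrow\ t_r=t_{\tilde r}\ne0. \tag{2.5}$$

Note that $\lambda_r\lambda_{\tilde r}=1$ always gives $t_r^p=t_{\tilde r}^p$. Also, $\lambda_r^2=1$ forces $t_r\ne0$, because $k'^2\neq1$. Hence every homogeneous chain is non-resonant.

**Lemma 2.** *For a non-resonant chain, $\det T_q\not\equiv0$.*

*Proof.* The weight $W=W_{rq}$ and the Fourier transform $F(n)=\sum_l\omega^{nl}\overline W_{rq}(l)$ satisfy
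$$\mu(y_r-\omega^nx)W(n)=\mu_r(y-\omega^nx_r)W(n-1),$$
$$(y_r-\mu_r\mu\omega^nx)F(n)=(y-\mu_r\mu\omega^nx_r)F(n-1).$$
A coefficient can vanish only if $\lambda\lambda_r=1$. If moreover $t=t_r\ne0$, then in each recursion this happens for just one $n\in\mathbb Z_p$.

Normalize each weight vector to unit length and let $q\to r'_N$, passing to a subsequence. By (2.5), no limiting vector $W$ or $F$ has a zero entry. For $r=r'_N$ the limiting $F$ is constant, so the corresponding weight forces $\sigma'_1=\sigma_N$.

After a cyclic relabelling of $\sigma'$, the limit of the normalized $T_q$ is therefore a product of $2N$ factors. They are alternately a diagonal matrix with entries $W(\sigma_n-\sigma_{n-1})$ and a circulant matrix at site $n$ with eigenvalues $F$. All are invertible. $\square$

**Remark 1.** If $r_n=\widehat{r'_n}$ for all $n$, then $W_{r_nq}\overline W_{r'_nq}=1$. The $p$ columns of $T_q$ with constant $\sigma'$ then coincide. For these resonant chains $T_q$ is never invertible, and its eigenvalue $0$ has a common eigenspace of dimension at least $p-1$.

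### 2.2 The Baxter equation on the hyperelliptic curve

The group generated by $\gamma$ acts freely on $\mathcal C$. The quotient is the curve of genus $p-1$
$$\Gamma:\quad k^2t^p=(1-k'\lambda)(1-k'/\lambda).$$
For a function on $\Gamma$ we write $\bar f(t,\lambda)=f(t,1/\lambda)$ and $f^\pm(t,\lambda)=f(\omega^{\pm1}t,\lambda)$. Complex conjugation is denoted by a star.

Fix $\theta$. Let $\mathcal L$ be the sheaf on $\Gamma$ of functions $Q$ on $\mathcal C$ with poles bounded by $E$ and with $Q(\gamma q)=\theta\rho(q)Q(q)$. Put $\mathcal A_\pm Q(q)=\Delta_\pm(q)Q(q^\pm)$ and
$$z(t)=\theta\prod_n\omega\mu_n\mu'_n(t_n-t)(t'_n-t),\qquad \alpha(\lambda)=\prod_n\frac{k'(\lambda-\lambda_n)(\lambda-\lambda'_n)}{k^2\lambda}.$$

By the next lemma, $\mathcal L$ is a line bundle of degree $m$. We identify its norm under $t:\Gamma\to\mathbb P^1$ with $\mathcal O(m)$. A global section $Q$ then has a norm $\operatorname{Nm}Q$, which is quadratic in $Q$. It is a polynomial of degree at most $m$ whose zeros are the $t$-coordinates of the zeros of $Q$. Zeros over $t=\infty$ lower its degree.

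**Lemma 3.** *The sheaf $\mathcal L$ is a line bundle of degree $m$. Over a small disc in the finite $s$-line, choose a frame $e$ with $\operatorname{Nm}e=1$. For $Q=ue$,*
$$\operatorname{Nm}Q=u\bar u,\qquad\mathcal A_+Q=au^+e,\qquad \mathcal A_-Q=(\bar au)^-e,\qquad a\bar a=z. \tag{2.6}$$
*Here $a$ is holomorphic and $\prod_ja(\omega^jt,\lambda)=\alpha(\lambda)$. Its zero divisor consists of the points $(t_r,\lambda_r)$ of the $2N$ vertical rapidities. Every admissible $\tau$ satisfies*
$$\tau=a+\bar a\quad\text{at }t=0. \tag{2.7}$$
*Formulas (2.6) and (2.7) also hold at $s=\infty$, after dividing $\tau$ and $\mathcal A_\pm$ by $t^N$, $z$ by $\omega^Nt^{2N}$, and $\operatorname{Nm}$ by $(-t)^m$.*

The proof is in appendix A. At infinity we always make these divisions. Every local argument at $s=0$ then applies at $s=\infty$, with $t,\omega$ replaced by their inverses. Since $m>2(p-1)-2$, the spaces $H^0(\Gamma,\mathcal L)$ have constant dimension $m-p+2$.

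### 2.3 Bethe ansatz type equations

Let $C_\tau(t)$ be the determinant of the tridiagonal matrix of size $p-1$ with diagonal $\tau(\omega t),\dots,\tau(\omega^{p-1}t)$, superdiagonal $z(\omega t),\dots,z(\omega^{p-2}t)$, and subdiagonal entries $1$. For an admissible $\tau$ and a nonzero $Q\in H^0(\Gamma,\mathcal L)$, taken up to a scalar, consider
$$\tau(t)Q(q)=\Delta_+(q)Q(q^+)+\Delta_-(q)Q(q^-), \tag{B1}$$
$$\operatorname{Nm}Q\ \text{ and }\ C_\tau\ \text{ are proportional.} \tag{B2}$$

The $m$ zeros of $Q$ on $\Gamma$ are the *Bethe roots*. At these points (B1) gives the Bethe equations $\mathcal A_+Q+\mathcal A_-Q=0$. Condition (B2) expresses, in terms of zeros, the relation of [5] between a product of two chP transfer matrices and the $p$-th fused transfer matrix.

We denote by $\mathfrak X_\theta$ the scheme of solutions $(\tau,[Q])$, with (B2) imposed by the vanishing of $2\times2$ minors. The multiplicity of a solution is the dimension of its local ring.

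We say that $Q$ has a *$p$-string* at $\lambda_0$ if its divisor contains the whole fibre $\lambda=\lambda_0$. Such a string can be moved without affecting (B1), by multiplying $Q$ by a function of $\lambda$. The role of (B2) is to fix the strings. Lemma 5 will show that, for non-resonant chains, (B2) is automatic in their absence.

## 3 Characterization of the $\tau_2$-spectrum on the chP curves

### 3.1 The matrix $D$ and its cofactors

Write $f_j=f(\omega^jt,\lambda)$ for $j\in\mathbb Z_p$, and $\mathbf u=(u_j)$. Then (B1) reads $D\mathbf u=0$, where
$$(D\mathbf u)_j=\tau_ju_j-a_ju_{j+1}-\bar a_{j-1}u_{j-1}.$$
This is the analogue of the matrix used in [1]. It is *Hermitian* in the sense that $\bar D^{\mathsf T}=D$. Its diagonal cofactors are $C_\tau(\omega^jt)$, and
$$\det D=\operatorname{tr}\prod_{j=p-1}^{0}\begin{pmatrix}\tau_j&-z_{j-1}\\1&0\end{pmatrix}-\alpha-\bar\alpha \tag{3.1}$$
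is a polynomial in $s$ of degree at most $N$.

Away from $s=0,\infty$ put $K=D$. Near $s=0$ we use instead the basis $1,t,\dots,t^{p-1}$ over the functions of $\lambda$, and let $\mathbf u$ be the column of coordinates of $u$ in this basis. There we put $K=s^{-1}U^{\mathsf T}DU$, with $U_{ji}=(\omega^jt)^i$. Equivalently,
$$\bar{\mathbf v}^{\mathsf T}K\mathbf u=s^{-1}\sum_j\big(\tau u\bar v-au^+\bar v-\bar au\bar v^+\big)_j. \tag{3.2}$$
By (2.7), $K$ is holomorphic. Since $(\det U)^2$ is a constant times $s^{p-1}$, we have
$$\det K\propto s^{-1}\det D,\qquad \operatorname{adj}K\propto U^{-1}(\operatorname{adj}D)U^{-\mathsf T},$$
with nonzero constant factors. In particular, the coefficients of $s^0$ and $s^N$ in $\det D$ vanish for every admissible $\tau$.

In every chart $\mathbf u$ represents $Q$ as a section of the rank $p$ bundle $\lambda_*\mathcal L$ on the $\lambda$-line. Its zeros are exactly the $p$-strings.

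Fix $s_0$ and a point $\lambda_0$ above it, and let $d$ be the corank of $K(\lambda_0)$. We work with germs at $\{\lambda_0,1/\lambda_0\}$. After a change of basis $K\mapsto\bar G^{\mathsf T}KG$, the lower right block $K_1$ of size $p-d$ is invertible. Indeed, $G(\lambda_0)$ and $\bar G(\lambda_0)$ are independent if $\lambda_0\ne\pm1$, and $K(\lambda_0)$ is symmetric otherwise.

Let $K_0$ be the Schur complement of $K_1$. It is a Hermitian $d\times d$ matrix vanishing at $\lambda_0$. Its first variation is $\delta K_0=\bar\Psi^{\mathsf T}\delta K\,\Psi$, where the columns of $\Psi(\lambda_0)$ form a basis of $\ker K(\lambda_0)$.

A local variation $(\delta\tau,\ \delta a=\varphi a)$ is *allowed* if $\delta\tau$ is a holomorphic function of $t$, $\varphi$ is holomorphic on $\Gamma$, and (2.7) is preserved. These functions need only be defined above a neighbourhood of $s_0$.

**Lemma 4.** *Let the chain be non-resonant and $\det D\equiv0$. Then $d\le2$ at every point, and $d=1$ if $\alpha(\lambda_0)=0$. Every germ of a Hermitian $d\times d$ matrix equals $\delta K_0$ for some allowed variation.*

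The proof is in appendix B.

**Lemma 5.** *Let $\tau$ be admissible with $\det D\equiv0$.*

*a) If $K$ has corank one somewhere, then $C_\tau\not\equiv0$. This applies to every non-resonant chain.*

*b) If $C_\tau\not\equiv0$, every solution of (B1) without $p$-strings satisfies (B2).*

*c) If $K$ has corank one everywhere, a nonzero solution of (B1) is unique up to a scalar, has no $p$-strings and satisfies (B2).*

*d) The hypothesis of c) holds if $\tau$ is a simple solution of $\det D\equiv0$.*

*Proof.* Suppose that the generic corank is one, and let $Q$ be a nonzero meromorphic solution of (B1). The right and left kernels of $D$ are spanned by $\mathbf u$ and $\bar{\mathbf u}$. Hence, up to a nonzero constant depending on the chart,
$$\operatorname{adj}K=c\,\mathbf u\bar{\mathbf u}^{\mathsf T}, \tag{3.3}$$
with $c$ a nonzero rational function of $s$. The diagonal entries of $\operatorname{adj}D$ give $C_\tau=c\operatorname{Nm}Q$, which is nonzero because $\Gamma$ is irreducible. Together with Lemma 4 at a zero of $\alpha$, this proves a).

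In b), (3.3) shows that $c$ has no poles. In c) it shows that $1/c$ has none. In both cases $c$ is constant, which is (B2). In c) it follows that $\mathbf u$ has no zeros. Any other solution is then $Q$ times a holomorphic function on the $\lambda$-sphere, that is, times a constant.

Finally, if $\operatorname{adj}K(\lambda_0)=0$, the differential of $\det K(\lambda_0)$ with respect to $\tau$ vanishes. This is a nontrivial linear relation among the differentials of the $N-1$ remaining coefficients of $\det D$. So $\tau$ is not simple, which proves d). $\square$

### 3.2 Eigenvalues as solutions of a functional equation

**Proposition 1.** *For every chain, the eigenvalues of $\tau_2$ on $V_\theta$, with algebraic multiplicities, are the admissible solutions of $\det D\equiv0$, with their multiplicities. For generic chains all of them are simple.*

*Proof.* We use a Bézout count, as in [11]. There are $N-1$ equations of degree $p$ in the $N-1$ free coefficients of $\tau$. Their leading forms are the coefficients of $\prod_j\tau^\circ(\omega^jt)$, where $\tau^\circ$ is $\tau$ without its two extreme terms. These forms vanish together only at $\tau^\circ=0$. The solution scheme is therefore finite and flat over $\mathcal P$, of degree $p^{N-1}$.

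For a non-resonant chain, apply a left eigenvector of $\tau_2$ to (2.4). By Lemma 2 this gives a nonzero solution of (B1), so every eigenvalue satisfies $\det D\equiv0$. It remains to show that a generic chain has $p^{N-1}$ distinct eigenvalues on $V_\theta$. They then exhaust the solutions, and the general statement follows by continuity.

Let $k'\to0$ and $k\to1$, with $\lambda'_n=k'$, $\lambda_1=1$, and $\lambda_n=\nu_n^p/k'$ for $n\ge2$. Put $\nu_1=0$. For suitable choices of $p$-th roots,
$$L_n\to\binom{y_n}{Z_n}(1,\ -tZ_n^{-1})-\nu_n\binom{t}{Z_n}(1,\ 0)X_n,\qquad y_n^p=1-\nu_n^p .$$
In an off-diagonal term of the limiting $\tau_2$, let $n\ge2$ be the first site where $X_n$ acts. That term contains the factor $t(1-Z_{n-1}^{-1}Z_n)$. So it lowers $\sigma_n-\sigma_{n-1}\in\{0,\dots,p-1\}$ by one, without wrapping around, and leaves the earlier differences unchanged.

The differences label a basis of $V_\theta$, and the limit is triangular in their lexicographic order. Its diagonal entries are $\prod_n(y_n-t\omega^{\sigma_n-\sigma_{n-1}})$. These are distinct when the $y_n^p$ are distinct and nonzero. $\square$

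## 4 Deformations of the Bethe solutions

In this section the chain is non-resonant and $\beta=(\tau,[Q])$ is any point of $\mathfrak X_\theta$. By Lemma 5a we may normalize $\operatorname{Nm}Q=C_\tau$. Call $s_*\ne0,\infty$ *good* if $\lambda\ne\pm1$ and $zC_\tau\ne0$ at all points above it. All but finitely many values are good.

### 4.1 Auxiliary sites

Append $\ell$ sites carrying the pairs $(r,\hat r)$, for $r=r_{N+1},\dots,r_{N+\ell}$. Put $\xi_i=\omega t_{N+i}$, and require the $\xi_i^p$ to be distinct and good. We call the fibres $s=\xi_i^p$ *new*. Objects attached to the enlarged chain, which is resonant, carry a tilde. Set
$$h(t)=\prod_i(\xi_i-t),\qquad h^\sharp(t)=\prod_{j=1}^{p-1}h(\omega^jt).$$
Let $\mathsf S:\tilde V\to V$ sum over the new spins, and let $\mathsf P:\tilde V\to V$ set them equal to the first spin. Both maps are onto and commute with the charge.

**Lemma 6.** *There is a nonzero rational function $g$ on $\mathcal C$ such that*
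$$\mathsf S\tilde\tau_2=h\,\tau_2\mathsf S,\qquad \mathsf S\tilde T_q=g(q)\,T_q\mathsf P. \tag{4.1}$$
*Multiplication by $g$ maps $\mathcal L$ into $\tilde{\mathcal L}$, isomorphically off the new fibres. With a suitable normalization of the norm,*
$$\tilde{\mathcal A}_\pm(gQ)=hg\,\mathcal A_\pm Q,\qquad \operatorname{Nm}(gQ)=h^\sharp\operatorname{Nm}Q,$$
$$\tilde C_{h\tau}=h^\sharp C_\tau,\qquad \det\tilde D_{h\tau}=hh^\sharp\det D_\tau. \tag{4.2}$$
*Thus $(\tau,Q)\mapsto(h\tau,gQ)$ is a closed embedding $\mathfrak X_\theta\to\tilde{\mathfrak X}_\theta$.*

*Proof.* It suffices to treat one new site. There (2.2) becomes
$$L=\begin{pmatrix}\xi-tX&-ty_r(1-X)Z^{-1}\\ \omega x_r(1-X)Z&\xi X-t\end{pmatrix}.$$
Summing over the spin turns $L$ into $(\xi-t)$ times the identity. This gives the first relation in (4.1).

Summing (A.1) over the spin then shows that $\sum_\sigma W_{rq}(\sigma-i)\overline W_{\hat rq}(\sigma-j)=0$ for $i\ne j$, which is the usual inversion relation. For $i=j$ the product telescopes, and partial fractions give the sum as
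$$g=\sum_{n}\frac{\omega^n(y-\omega x_r)(y_r-x)}{(y-\omega^{n+1}x_r)(y_r-\omega^nx)}
=\frac{p\,(y-\omega x_r)(y_r-x)(t_r^p-t^p)}{(y^p-x_r^p)(y_r^p-x^p)(\omega t_r-t)} .$$
This proves the second relation in (4.1).

With the one-site factors of $\rho$ and $\Delta_\pm$, substitution gives $g(\gamma q)=\rho\, g(q)$ and $\Delta_\pm g(q^\pm)=(\xi-t)g(q)$. So $g$ is a section of the one-site bundle, which has degree $p-1$. The formula displays all its zeros, namely $(\omega^j\xi,\lambda_r)$ for $0<j<p$. This gives the statement on norms. Finally, (4.2) follows from $\tilde z=hh^+z$ and $\tilde\alpha=hh^\sharp\alpha$. $\square$

**Lemma 7.** *The map $\mathsf S$ is an isomorphism from the generalized $h\tau$-eigenspace of $\tilde\tau_2$ in $\tilde V_\theta$ onto the generalized $\tau$-eigenspace of $\tau_2$ in $V_\theta$.*

*Proof.* It is onto by (4.1). By Proposition 1, it suffices to show that $h\tau$ and $\tau$ have the same multiplicity as solutions.

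At the point $(\xi_i,1/\lambda_{N+i})$, both off-diagonal coefficients in the corresponding row of $\tilde D$ vanish, by Lemma 3. There $\det\tilde D=\tilde\tau(\xi_i)\tilde C_{\tilde\tau}(\xi_i)$ for every $\tilde\tau$. The second factor is a unit in the local ring of the solution $h\tau$, because $\xi_i^p$ is good. So $\tilde\tau$ is divisible by $h$ over this ring. Now (4.2) identifies the two local rings. $\square$

### 4.2 A smooth family through each solution

Let the $2\ell$ new rapidities vary independently in a small polydisc $B$, keeping the original ones fixed. Let $\mathfrak X_B\to B$ be the family of solutions of (B1) and (B2) for these chains. It contains $\tilde\beta=(h\tau,[gQ])$.

**Proposition 2.** *The auxiliary sites can be chosen so that $\mathfrak X_B$ is smooth of dimension $2\ell$ at $\tilde\beta$. Moreover, every neighbourhood of $\tilde\beta$ contains a point whose polynomial $\tilde\tau$ is a simple solution of $\det\tilde D\equiv0$.*

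*Proof.* **Step 1: local deformations.** Let $R$ be a local Artin $\mathbb C$-algebra. Over an open subset of the $s$-sphere, an *$R$-deformation* of $\beta$ or $\tilde\beta$ is a deformation of the line bundle, its norm, the operator $\mathcal A_+$, and $\tau$ and $Q$. We define $\mathcal A_-$ and $z$ by (2.6), and we require that:

- the equations $K\mathbf u=0$, $\operatorname{Nm}Q=C_\tau$ and (2.7) hold;
- the zero divisor of $a$ is unchanged near the original rapidities.

Since $Q\ne0$, these objects have no nontrivial automorphisms. Their isomorphism classes therefore form a sheaf.

Let $\mathcal T$ and $\tilde{\mathcal T}$ be the sheaves of first-order deformations of $\beta$ and $\tilde\beta$. Locally they consist of the solutions $(\delta\tau,\varphi=\delta a/a,\delta u)$ of the linearized equations, modulo the changes of frame
$$(0,\ \chi-\chi^+,\ \chi u),\qquad\bar\chi=-\chi .$$
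All these conditions are linear over the functions of $s$. So $\mathcal T$ and $\tilde{\mathcal T}$ are coherent sheaves on $\mathbb P^1$. Off the new fibres, Lemma 6 identifies the two deformation problems.

**Step 2: there are no local obstructions.** Given $K\mathbf u=0$, the equation $\operatorname{Nm}Q=C_\tau$ is equivalent to (3.3) with $c=1$. This remains true over $R$: argue where $C_\tau$ is invertible, and continue analytically. (For generic matrices, equations of this form were studied in [17].)

Pass to the Schur complement, and let $\mathbf w$ consist of the first $d$ components of $\mathbf u$. The other components are determined by $\mathbf w$. The equations become $K_0\mathbf w=0$ and $\operatorname{adj}K_0=\kappa\,\mathbf w\bar{\mathbf w}^{\mathsf T}$, where $\kappa$ is an invertible function of $s$ depending on $(\tau,a)$. That is,
$$d=1:\quad K_0=0,\ \ \kappa\,\mathbf w\bar{\mathbf w}=1;\qquad\qquad d=2:\quad K_0=\kappa\operatorname{adj}(\mathbf w\bar{\mathbf w}^{\mathsf T}). \tag{4.3}$$

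Let $R'\to R$ be a small extension, with kernel $\varepsilon\mathbb C$. Lift $\tau,a,\mathbf w$ in any way that respects (2.7) and the condition on the zeros of $a$. Off the new fibres we correct the lift as follows.

- If $d=1$, Lemma 4 lets us correct $(\tau,a)$ so that $K_0=0$. We then rescale $\mathbf w$.
- If $d=2$, the error in (4.3) is $\varepsilon$ times a Hermitian matrix. An allowed variation changes it by $\delta K_0-\delta\kappa\operatorname{adj}(\mathbf w\bar{\mathbf w}^{\mathsf T})$. The second term vanishes modulo the maximal ideal of $s_0$. By Lemma 4 and Nakayama's lemma the error can be removed, *whatever lift of $\mathbf w$ was chosen*.

On a new fibre the cofactor $\tilde C(\xi_i)$ is nonzero. So $d=1$, and we can achieve $K_0=0$ by varying $\tilde\tau$ near $\xi_i$. Thus local lifts exist everywhere.

**Step 3: choice of the auxiliary sites.** We arrange that
$$H^1(\mathbb P^1,\tilde{\mathcal T}(-1))=0. \tag{4.4}$$

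Let $s_*$ be good, and choose $t_*,\lambda_*$ above it. Here $d=1$. By (4.3), a variation of $(\tau,a)$ with $\delta\det D=0$ determines $\delta u$ up to a change of frame. So near $s_*$ the sheaf $\mathcal T$ is a quotient of the bundle of tuples $(\delta\tau_j,\delta a_j,\delta\bar a_j)_{j\in\mathbb Z_p}$, evaluated on the sheet of $\lambda_*$, that satisfy
$$\sum_j\big(\bar u_ju_j\,\delta\tau_j-\bar u_ju_{j+1}\,\delta a_j-\bar u_{j+1}u_j\,\delta\bar a_j\big)=0. \tag{4.5}$$
All $3p$ coefficients in (4.5) are nonzero.

If a site $(r,\hat r)$ is added over $s_*$, then $\tilde{\mathcal T}$ has the same description, with $\delta\tilde\tau=h\,\delta\tau$ and the same $\varphi$. The only difference is that certain simple poles are permitted. Taking $\omega t_r=\omega^jt_*$, there are two choices:

- For $\lambda_r=1/\lambda_*$, poles are permitted in $\delta\tau_j,\delta a_j,\delta\bar a_{j-1}$, the entries of row $j$ of $\delta D$.
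- For $\lambda_r=\lambda_*$, poles are permitted in $\delta\tau_j,\delta\bar a_j,\delta a_{j-1}$, the entries of column $j$.

Every residue vector supported on the chosen three entries and satisfying (4.5) occurs.

These residue vectors, for all rows and columns, span the hyperplane (4.5). Indeed, a linear form vanishing on all of them is proportional to (4.5) on each row and on each column. The constants of proportionality agree, because row $j$ meets columns $j$ and $j+1$.

By Serre duality, (4.4) means $\operatorname{Hom}(\tilde{\mathcal T},\mathcal O(-1))=0$. The natural map $\mathcal T\to\tilde{\mathcal T}$ embeds this space in the fixed finite-dimensional space $\operatorname{Hom}(\mathcal T,\mathcal O(-1))$. A homomorphism in the image annihilates the residue vectors of every added site.

A nonzero homomorphism is nonzero at some good point not yet used. By the spanning property, one more site can be chosen to exclude it. So each added site lowers the dimension, and finitely many give (4.4). On $\mathbb P^1$, (4.4) implies that $H^1(\tilde{\mathcal T})=0$ and that $\tilde{\mathcal T}$ is generated by global sections.

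**Step 4: smoothness.** An $R$-point of $\mathfrak X_B$ at $\tilde\beta$ gives a global $R$-deformation. By Step 2, its local lifts to $R'$ form a torsor under $\tilde{\mathcal T}$. Since $H^1(\tilde{\mathcal T})=0$, there is a global lift. We must show that it comes from $\mathfrak X_B$.

The $2\ell$ new zeros of its coefficient $a$ define an $R'$-point of $B$. Compare the lifted line bundle with the bundle of section 2.2 at that point. They differ by a class $\varepsilon\eta$, with $\eta\in H^1(\Gamma,\mathcal O)$.

The two operators $\mathcal A_+$ have the same zero divisor. Their ratio therefore shows that $\eta$ is invariant under $t\mapsto\omega t$. The quotient of $\Gamma$ by this automorphism is the $\lambda$-sphere, so $\eta=0$.

The bundles are thus isomorphic. The two norms, and the two operators $\mathcal A_+$, differ by constants congruent to $1$ modulo $\varepsilon$. Rescaling $\tau$ and $Q$ absorbs these constants and gives an $R'$-point of $\mathfrak X_B$. By the infinitesimal lifting criterion, $\mathfrak X_B$ is smooth at $\tilde\beta$. The same argument shows that every global section of $\tilde{\mathcal T}$ is, up to such a rescaling, a tangent vector.

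**Step 5: removal of strings.** Let $\lambda_0$ be one of the finitely many strings of $gQ$. In a local coordinate $v$ at $\lambda_0$, write $\mathbf u=v^i\mathbf f$ with $i\ge1$ and $\mathbf f(\lambda_0)\ne0$. Here $d=2$, by (3.3).

The value $\delta\mathbf u(\lambda_0)$ is unaffected by infinitesimal changes of frame and by rescalings. By Step 2, a local deformation can give it any value in the two-dimensional space $\ker K(\lambda_0)$. Global generation therefore provides a tangent vector with $\mathbf f\wedge\delta\mathbf u\ne0$ at every string.

Follow an arc in $\mathfrak X_B$ with this tangent vector and with parameter $\epsilon$. Near each $\lambda_0$,
$$\mathbf f\wedge\mathbf u_\epsilon=\epsilon\,\mathbf f\wedge\delta\mathbf u+O(\epsilon^2),$$
which has no zeros for small $\epsilon\ne0$. By compactness no zeros appear elsewhere. So the open set of solutions without strings meets every neighbourhood of $\tilde\beta$.

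At such a solution $K$ has corank one everywhere. If the chain and $\tilde\tau$ are deformed subject to $\det\tilde D\equiv0$, the kernel of $K$ remains a line subbundle on the $\lambda$-sphere. It deforms the trivial bundle spanned by the given solution, so it is trivial. Its generator solves (B1), and it solves (B2) as in Lemma 5.

Hence $\mathfrak X_B$ is there locally isomorphic to the scheme $\det\tilde D\equiv0$, which is finite and flat over $B$. It follows that $\mathfrak X_B$ has dimension $2\ell$ at $\tilde\beta$. A finite map between complex manifolds of equal dimension is unramified on a dense open set. At an unramified point without strings, $\tilde\tau$ is a simple solution. $\square$

## 5 Spectrum characterization of the chiral Potts model

### 5.1 The Baxter operator

Consider any chain, possibly resonant, and an eigenvalue $\tau$ of $\tau_2$ on $V_\theta$. For nearby points of $\mathcal P$, let $\Pi$ be the spectral projector onto the eigenvalues close to $\tau$. Its image $M$ is a holomorphic vector bundle.

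**Lemma 8.** *Suppose that $\Pi T_{q_0}:V_\theta\to M$ is onto at the given chain, for some $q_0\notin E$. Then, for all nearby chains, there are unique operators $\mathsf Q(q)$ on $M$ with $\Pi T_q=\mathsf Q(q)\Pi T_{q_0}$. They commute with each other and with $\tau_2$, and the pair $(\tau_2,\mathsf Q)$ satisfies (B1) and (B2).*

*Proof.* Let $q_0$ move holomorphically with $k$. Choose a holomorphic right inverse $\mathsf Y$ of $\Pi T_{q_0}$, and put $\mathsf Q(q)=\Pi T_q\mathsf Y$. By continuity it suffices to treat generic chains.

For these, each eigenvalue $\tau'$ on $M$ is a simple solution, by Proposition 1. If $\psi$ is its left eigenvector, the entries of $\psi T_q$ are sections of $\mathcal L$ solving (B1). By Lemma 5c and 5d they are multiples of a single section $Q'$, which satisfies (B2). Hence
$$\psi T_q=\frac{Q'(q)}{Q'(q_0)}\,\psi T_{q_0}.$$
These covectors form a basis of the dual of $M$, and all the assertions follow. $\square$

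### 5.2 General chains: completeness and simplicity

For a non-resonant chain, choose $q_0\notin E$ with $T_{q_0}$ invertible, and set
$$\mathsf Q(q)=T_qT_{q_0}^{-1}.$$
Let $\mathcal B$ be the algebra generated by these operators. It does not depend on $q_0$.

**Theorem 1.** *For every non-resonant chain, $\mathcal B$ is commutative and contains $\Theta$ and all $\tau_2(t)$. For each $\theta$ the scheme $\mathfrak X_\theta$ is finite, the restriction of $\mathcal B$ to $V_\theta$ is isomorphic to its coordinate ring, and $V_\theta$ is a free module of rank one over this ring. Moreover:*

*i) The joint eigenvalues of $(\tau_2(t),\mathsf Q(q))$ on $V_\theta$ are exactly the pairs $(\tau(t),Q(q)/Q(q_0))$, where $(\tau,[Q])$ solves (B1) and (B2).*

*ii) The algebraic multiplicity of each eigenvalue equals the multiplicity of the solution. These multiplicities sum to $p^{N-1}$ in each sector.*

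*iii) Every joint eigenspace of the operators $\mathsf Q(q)$ in $V$ is one-dimensional, and $\mathcal B$ is a maximal commutative subalgebra of $\operatorname{End}V$, of dimension $p^N$.*

*Proof.* Lemma 8 applies to every eigenvalue of $\tau_2$. It shows that $\mathcal B$ is commutative and that $V_\theta$ is a module over the structure sheaf of $\mathfrak X_\theta$. By (2.4) and Lemma 2, $\Theta$ and $\tau_2(t)$ belong to $\mathcal B$. The scheme is finite because $\tau$ has finitely many possible values, each $C_\tau$ is nonzero, and (B2) leaves finitely many divisors for $Q$.

Let $\beta=(\tau,[Q])$ be any solution, not assumed to be an eigenvalue. Enlarge the chain as in Proposition 2, and take $q_0$ outside $\tilde E$ and outside the zeros of $g$. Let $\Pi$ and $M$ belong to the eigenvalue $h\tau$ of the enlarged chain. By (4.1) and Lemma 7, $\Pi\tilde T_{q_0}$ is onto. Lemma 8 therefore makes $M|_B$ a coherent sheaf on $\mathfrak X_B$, with support finite over $B$.

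Its stalk at $\tilde\beta$ is a direct summand of a free module over the local ring of $B$. So the stalk is zero or has depth $2\ell$. The local ring of $\mathfrak X_B$ at $\tilde\beta$ is regular of dimension $2\ell$. By the Auslander–Buchsbaum formula, the sheaf is free near $\tilde\beta$, possibly of rank zero.

We compute the rank at a nearby point $(\tilde\tau,[\tilde Q])$ with $\tilde\tau$ simple. By Proposition 1, $\tilde\tau$ is an eigenvalue on $M$ of multiplicity one. By Lemma 5c and 5d, the accompanying eigenvalue of $\tilde{\mathsf Q}$ is proportional to $\tilde Q$. The rank is therefore exactly one.

Now restrict to the centre of $B$. The generalized eigenspace of $\tilde\beta$ is free of rank one over the local ring $A$ of $\tilde{\mathfrak X}_\theta$ at $\tilde\beta$. The ring $A$ is the quotient of a regular local ring by a system of parameters, so it is a complete intersection.

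By (4.1), on $M$ we have
$$\mathsf S\,\tilde{\mathsf Q}(q)=\frac{g(q)}{g(q_0)}\,\mathsf Q(q)\,\mathsf S .$$
So Lemma 7 identifies this generalized eigenspace with the generalized eigenspace $V_\beta$ of the original chain. The action of $A$ on $V_\beta$ factors through the surjection $A\to\mathcal O_{\mathfrak X_\theta,\beta}$ given by Lemma 6. The action is faithful, so this surjection is an isomorphism. Thus $V_\beta\cong\mathcal O_{\mathfrak X_\theta,\beta}$.

Summing over $\beta$ proves the module statement, and with it i) and ii). A local Artinian complete intersection has a one-dimensional socle, and this socle is the eigenspace. Finally, a commutative algebra is its own commutant in its regular representation. This proves iii). $\square$

**Remark 2.** The Bethe roots determine the eigenstate by linear equations. A covector $\psi$ of charge $\theta$ is a left eigenvector for $[Q]$ exactly when the entries of $\psi T_q$, as sections of $\mathcal L$, vanish on the divisor of $Q$. Since $V_\theta$ is free of rank one, these equations have a unique solution up to a scalar.

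### 5.3 Homogeneous and self-adjoint chains

**Theorem 2.** *Let all vertical rapidities equal an arbitrary rapidity $r$. The eigenvalues of $T_q$ on $V_\theta$ are exactly the solutions $Q$ of (B1) and (B2), normalized by $Q(\hat r)=1$. Every joint eigenspace of the $T_q$ is one-dimensional.*

*Proof.* The chain is non-resonant, and the definition of $E$ shows that $\hat r\notin E$. If $\lambda_r^2\ne1$, then $W_{r\hat r}(n)=\delta_{n,0}$ and $\overline W_{r\hat r}(n)=1$. Hence $T_{\hat r}=1$, and by continuity this holds for all $r$. Apply Theorem 1 with $q_0=\hat r$. $\square$

Call a chain *self-adjoint* if, for some $\zeta$ with $\zeta^{2p}=1$,
$$k'\in\mathbb R,\qquad k^*=\zeta^pk,\qquad y_r=\zeta x_r^*\quad\text{for every vertical rapidity } r.$$
Then $|\mu_r|=1$. This class contains the self-adjoint representations on smooth chP curves considered in [1].

**Theorem 3.** *Every self-adjoint chain is non-resonant. In each sector, (B1) and (B2) have exactly $p^{N-1}$ solutions, all simple. They label an orthogonal basis of joint eigenvectors.*

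*Proof.* We have $t_r=\zeta|x_r|^2\ne0$, so $t_r^p=t_{\tilde r}^p$ implies $t_r=t_{\tilde r}$. This gives (2.5).

Taking the adjoint of each entry of (2.2) gives
$$L_n(t)^\dagger=(\omega\zeta^2\mu_n\mu'_nX_n)^{-1}\,G\,L_n(\omega\zeta^2t^*)\,G^{-1},\qquad G=\begin{pmatrix}0&\zeta t^*\\1&0\end{pmatrix}.$$
So the $\tau_2(t)$ form a commuting normal family.

For fixed $\zeta$, the self-adjoint chains are the fixed locus of an antiholomorphic involution of $\mathcal P$. Generic chains are therefore dense among them. For those chains $\mathsf Q(q)$ is diagonal in the orthogonal eigenbasis of $(\tau_2,\Theta)$. By continuity $\mathsf Q(q)$ is normal for every self-adjoint chain. Thus $\mathcal B$ is diagonalizable in an orthogonal basis, and Theorem 1 completes the proof. $\square$

## 6 Outlook

Our results do not cover the singular curves $kk'=0$, which include the Fateev–Zamolodchikov model. The local analysis at $t=0,\infty$ changes there. For resonant chains Proposition 1 still gives the $\tau_2$-spectrum, but Remark 1 shows that a statement about $T_q$ must take a different form. It would also be useful to solve the linear system of Remark 2 in closed form at the points where separation of variables degenerates.

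## Appendix A. The Baxter equation by gauge transformation

**Proof of Lemma 1.** For generic $r$ and $0\le n<p$, the denominator of $W_{rq}(n)$ has a simple zero at $(\omega^{-j}y_r,\omega^ix_r)$ when $1\le j\le n$. The numerator cancels it when $1\le i\le n$. The same holds for $\overline W_{rq}(n)$ at $(\omega^{1-i}x_r,\omega^jy_r)$. There are no poles at $\lambda=0,\infty$. This gives the bound $E$, which persists under specialization.

Under $\gamma$, lifted by $\mu\mapsto\omega\mu$, the weight $W(n)$ becomes $W(n-1)/W(-1)$, and similarly for $\overline W$. This gives the first relation in (2.4).

For the second we follow [4, 5]. Fix $\sigma'$, and at site $n$ put
$$i=\sigma'_n,\qquad j=\sigma'_{n+1},\qquad w=\omega^{-i}Z_n,\qquad w'=\omega^{-j}Z_n,$$
$$\psi_q(\sigma)=W_{r_nq}(\sigma-i)\overline W_{r'_nq}(\sigma-j),\qquad G_i=\begin{pmatrix}1&x\omega^{-i}\\0&1\end{pmatrix},\qquad L'=G_i^{-1}L_nG_j.$$
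By (2.2),
$$L'_{12}=-xZ_n^{-1}\big[(y_n-xw)(y-y'_nw')-\mu_n\mu'_n(y-x_nw)(\omega x'_n-xw')X_n\big].$$
Hence (2.1) gives
$$L'_{12}\psi_q=0. \tag{A.1}$$
Using (A.1) to eliminate $X_n\psi_q$, we find
$$L'_{22}\psi_q=(t_n-t)\frac{y-y'_nw'}{y-x_nw}\psi_q,\qquad L'_{11}\psi_q=(\omega t'_n-t)\frac{y_n-xw}{\omega x'_n-xw'}\psi_q. \tag{A.2}$$
Lift $q^+$ by $\mu\mapsto\omega\mu$ and $q^-$ by $\mu\mapsto\mu$. The right sides of (A.2) are then $\psi_{q^+}$ and $\psi_{q^-}$, multiplied by the $n$-th factors of $\Delta_+$ and $\Delta_-$ respectively. The gauge matrices cancel in the trace, and the trace of the triangular product gives (2.4). $\square$

**Proof of Lemma 3.** The divisor $E$ varies algebraically with the chain, and $\rho,\Delta_\pm$ are nonzero rational functions for every chain. All assertions therefore extend from generic chains by specialization, and we assume the chain generic.

The entries of $T_q$ then generate $\mathcal O(E)$. Indeed, one entry equals $1$, and each point of $E$ is a pole of some entry. By (2.4), the map $Q\mapsto\rho^{-1}\,Q\circ\gamma$ defines an action of $\mathbb Z_p$ on $\mathcal O(E)$. Since the action on $\mathcal C$ is free, $\mathcal L$ is a line bundle of degree $(\deg E)/p=m$.

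By (A.2), the entries of $\Delta_\pm T_{q^\pm}$ are combinations of entries of $T_q$ with coefficients polynomial in $x,y$. So $\mathcal A_\pm$ preserve $\mathcal O(E)$ at finite $t$. At infinity, $\Delta_\pm=O(t^N)$. Substitution shows that $\mathcal A_\pm$ commute with the action of $\mathbb Z_p$, and that on $\mathcal L$
$$\mathcal A_+\mathcal A_-=z,\qquad\mathcal A_+^p=\alpha .$$

Write $\mathcal A_+(ue)=au^+e$ and $\mathcal A_-(ue)=(bu)^-e$. The second identity shows that $a$ has one simple zero above each $\lambda_r$ and no others. The first reads $ab=z$, and it places this zero at $t_r$. Thus $a\bar a$, which is independent of the frame, is a constant multiple of $z$. Hence $b$ is a constant multiple of $\bar a$.

At $y=0$ we have $q^+=q$, so $a=\Delta_+=\prod y_ny'_n$. At the conjugate point $x=0$ we have $q^-=q$, so $b=\Delta_-=\prod y_ny'_n$. Therefore $b=\bar a$. These values, together with $a\bar a=z(0)$ and (2.3), give (2.7).

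At infinity take the frame $fe$ with $f^2=(-t)^m$. The coefficients of $\mathcal A_\pm/t^N$ again have the form (2.6), because $t^{N+m}=s^N$ is invariant under the shift. At $y=\infty$ the new coefficient is $a=(-1)^N$, and $a\bar a=\theta\prod\mu_n\mu'_n$. So (2.3) gives (2.7) there too. $\square$

## Appendix B. Kernels of the matrix $K$

We prove Lemma 4. By Nakayama's lemma, surjectivity may be checked modulo the maximal ideal of $s_0$. For $d=1$ it suffices to find one allowed variation with $\delta K_0(\lambda_0)\ne0$, or equivalently with $\delta\det K(\lambda_0)\ne0$.

**The case $s_0\ne0,\infty$.** Here $K=D$. We distinguish three possibilities at $\lambda_0$.

*a) $\alpha\ne\bar\alpha$.* Then $\lambda_0\ne\pm1$. Vary only $a_0$, with $\varphi=1$ near $\lambda_0$ and $\varphi=-1$ near $1/\lambda_0$. This leaves $z$ unchanged, so (3.1) gives $\delta\det D=\bar\alpha-\alpha\ne0$. In particular $\operatorname{adj}D\ne0$ and $d=1$.

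*b) $\alpha=\bar\alpha=0$.* Some $a_j$ and some $\bar a_l$ vanish. By (2.5), every such pair has $j=l$. So exactly one link of the cycle is cut, in both directions, and $D(\lambda_0)$ is an ordinary tridiagonal matrix with nonzero off-diagonal entries.

Its corank is one, and $GD(\lambda_0)$ is symmetric for some invertible diagonal matrix $G$. If $\mathbf f$ spans the kernel, then $G\mathbf f$ spans the left kernel. Varying $\tau_j$ at an index with $f_j\ne0$ gives $\delta K_0\ne0$.

*c) $\alpha=\bar\alpha\ne0$.* A kernel vector is determined by two consecutive entries, so $d\le2$. The equations $G_ja_j=G_{j+1}\bar a_j$ are consistent around the cycle. Thus $D(\lambda_0)$ is again symmetrizable, and the case $d=1$ is settled as in b).

If $d=2$, rows $0$ and $1$ of $\Psi$ form an invertible matrix. The variations $\delta\tau_0,\delta\tau_1,\delta a_0$ produce every Hermitian matrix supported on these two indices. They therefore produce every Hermitian $\delta K_0$.

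**The case $s_0=0$.** The two points $\lambda=k'^{\pm1}$ are distinct, so a Hermitian germ is an arbitrary matrix germ at $\lambda_0$. We must show that allowed variations induce every bilinear form on the product of the right and left kernels.

On the sheet of $\lambda_0$, regard all functions as power series in $t$. By (3.2), a right kernel vector is a polynomial $f$ of degree less than $p$ with
$$\tau f-af^+-(\bar af)^-=O(t^{p+1}).$$
If $f$ has order $i$ at $t=0$, then (2.7) gives
$$(1-\omega^i)\big(a(0)-\omega^{-i}\bar a(0)\big)=0 .$$
By (2.5), $a(0)$ and $\bar a(0)$ do not both vanish. So either $i=0$, or $i$ is the unique $i_0\in\{1,\dots,p-1\}$ with $\bar a(0)=\omega^{i_0}a(0)$, if one exists. Likewise a left kernel vector has order $0$ or $p-i_0$. Hence $d\le2$.

Suppose that $i_0$ does not exist, as happens when $\alpha(\lambda_0)=0$. Then $d=1$ and both kernel vectors have order zero. The variation $\delta\tau=t^p$ gives $\delta K_0\ne0$.

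Suppose that $i_0$ exists. Then $a$ and $\bar a$ are units, so the allowed variations are $\delta\tau=t\eta+\delta a+\delta\bar a$, with $\eta,\delta a,\delta\bar a$ arbitrary series. Represent a tensor in the product of the right and left kernels by a polynomial $F(t_1,t_2)$. By (3.2), all variations annihilate it exactly when
$$F(t,t)=O(t^p),$$
$$F(\omega t,t)-F(t,t)=O(t^{p+1}),\qquad F(t,\omega t)-F(t,t)=O(t^{p+1}).$$

If $F\ne0$, its lowest homogeneous part has one of the forms
$$c,\qquad c\,t_1^{i_0}+c'\,t_2^{p-i_0},\qquad c\,t_1^{i_0}t_2^{p-i_0}.$$
The first condition excludes a constant. The second excludes the monomials $t_1^{i_0}$ and $t_1^{i_0}t_2^{p-i_0}$. The third excludes $t_2^{p-i_0}$. Hence $F=0$, and the variations give every bilinear form.

The case $s_0=\infty$ is the same, by the last statement of Lemma 3. $\square$
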